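\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\title[The bound $(g+1)^n$ for diagonal coinvariants]{An elementary proof of the bound $(g+1)^n$ for diagonal coinvariant rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffeth proved that the diagonal coinvariant ring of an irreducible complex reflection group has a quotient of dimension $(g+1)^n$, where $n$ is the rank and $ng/2$ is the number of reflections. We give a short proof that treats all groups at once. A degree estimate and an integrality property of characters determine, up to a constant factor, the Hilbert series of every finite-dimensional subquotient of the polynomial representation of a suitable Cherednik algebra. Lagrange interpolation then shows that there is a subquotient containing the determinant exactly once. Hecke algebras, the KZ functor, highest weight covers and the classification of reflection groups are not used.
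\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diagonal coinvariants}
Let $\hh$ be a complex vector space of dimension $n$ and let $W \subseteq \mathrm{GL}(\hh)$ be a non-trivial finite group that is generated by reflections and acts irreducibly. Dividing $\CC[\hh^* \oplus \hh]$ by the ideal generated by the $W$-invariants without constant term gives a finite-dimensional bigraded algebra $R_W$, the \emph{diagonal coinvariant ring}. Its dimension is unknown for most $W$.

When $W$ is real with Coxeter number $h$, a conjecture of Haiman \cite{Hai}, proved by Gordon \cite{Gor}, provides a quotient of $R_W$ of dimension $(h+1)^n$. Cherednik \cite{Che} gave another proof for Weyl groups, using double affine Hecke algebras. Gordon's theorem was extended to the groups $G(\ell,m,n)$ by Vale \cite{Val} and Griffeth \cite{Gri1}, and to all complex reflection groups by Gordon and Griffeth \cite{GoGr}.

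\subsection{The lower bound}
Let $N$ be the number of reflections in $W$ and put $g=2N/n$. In \cite{Gri2}, Griffeth showed that $h$ may be replaced by $g$, which is larger as soon as some reflection has order at least $3$. The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}[Griffeth] \label{main}
The number $g$ is an integer, and $R_W$ has a $W$-stable bihomogeneous ideal of codimension $(g+1)^n$. The quotient by this ideal, tensored with the determinant character, is the associated graded module of an irreducible representation $L$ of a rational Cherednik algebra of $W$. The determinant occurs in $L$ exactly once.
\end{theorem}

\subsection{Earlier proofs}
Three constructions of $L$ appear in \cite{Gri2}. One is specific to $G(\ell,m,n)$. Another applies a shift functor to a one-dimensional module, and is conditional on two conjectures. The one that proves the theorem in general transports the one-dimensional module along an equivalence of categories $\mathcal{O}$. It needs the KZ functor, Rouquier's uniqueness theorem for highest weight covers \cite{Rou}, and the freeness of Hecke algebras, whose proof is case by case (see \cite{Eti}). The multiplicity of the determinant is then computed from a Koszul complex, by means of a duality for exponents that comes from the theory of quasi-invariants and KZ twists \cite{BeCh}. We know of no other proof covering all $W$. The partial extension to quaternionic groups in \cite{CaGr} quotes \cite{Gri2} for the complex case.

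\subsection{The present proof and its sources}
We work inside the polynomial representation $\CC[\hh]$ of one Cherednik algebra $\HH$, and there are two steps. Theorem \ref{series} shows that a non-zero finite-dimensional subquotient of $\CC[\hh]$ can only have the Hilbert series $(1+t+\cdots+t^g)^n$. Theorem \ref{stable} supplies a subquotient that contains the determinant once and is generated by this copy. From the theory of Cherednik algebras we import only the commutativity of Dunkl operators and the PBW theorem.

The passage from $L$ to $R_W$ through an associated graded module is Gordon's idea \cite{Gor}, as is obtaining $L$ by shifting a one-dimensional module. For that module see \cite{BEG2} and \cite{EtSt}. Our two parameters are the ones used in \cite{Gri2}, and the conditional construction there is the closest relative of ours. Theorem \ref{stable} could be deduced from the equality of spherical subalgebras proved in \cite{Gri2} and in \cite{BLNS}. We prove it directly, borrowing from \cite{BEG1} and \cite{BeCh} the idea of recognizing a spherical subalgebra through the functions it preserves and the symbols of its elements. Here powers of products of linear forms replace quasi-invariants, and the symbols are controlled by interpolation.

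Constraining a character by its possible lowest weights and its regularity at $t=1$ is a familiar device (see for instance \cite{BaPu}), and a divisibility statement for dimensions in type $A$ appears in Section 5 of \cite{BEG1}. Our main observation is that at Griffeth's parameter these constraints leave no freedom, so that no equivalence of categories is needed.

\section{Dunkl operators and Hilbert series}

\subsection{Reflection groups} \label{groups}
Let $\A$ be the set of reflecting hyperplanes and $\hh^\circ$ the complement of their union. For $H \in \A$ choose $\alpha_H \in \hh^*$ with kernel $H$. The subgroup $W_H$ fixing $H$ pointwise is cyclic, of order $n_H$ say, and $N=\sum_H (n_H-1)$. For a $W$-orbit $S \subseteq \A$ we write $n_S$ for the common value of $n_H$ on $S$, and we put
$$\pi_S=\prod_{H \in S} \alpha_H, \qquad \delta=\prod_{H \in \A} \alpha_H^{n_H-1}.$$
A polynomial that is an eigenvector for $w \in W_H$ and does not vanish identically on $H$ is fixed by $w$. Hence $w$ multiplies $\pi_S$ by $\det(w)^{-1}$ if $H \in S$, and fixes it otherwise. It follows that $\pi_S^{n_S}$ is invariant and that $w \delta=\det(w) \delta$ for all $w \in W$.

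Let $A=\CC[\hh]^W$, and let $A_+$ be the ideal of $A$ consisting of the invariants vanishing at $0$. The order of an invariant rational function along $H$ is a multiple of $n_H$, so
\begin{equation} \label{no poles}
(\delta^{-1} \CC[\hh])^W=A.
\end{equation}
In other words, the $\det$-isotypic component of $\CC[\hh]$ is $A \delta$.

\subsection{Two Cherednik algebras} \label{algebras}
Let $a_H$ and $a_H'$ be the elements of $\CC W_H$ determined by
$$a_H(\alpha_H^j)=j \alpha_H^j \quad \text{and} \quad a'_H(\alpha_H^{-j})=j \alpha_H^{-j} \quad \text{for $0 \leq j \leq n_H-1$.}$$
Thus $a_H$ acts by $j$ on the character $\det^{-j}$ of $W_H$, and $a_H'$ acts by $j$ on $\det^j$. The sums $z=\sum_H a_H$ and $z'=\sum_H a'_H$ are central in $\CC W$. The trace of $a_H$ on $\hh$ and the trace of $a'_H$ on $\hh^*$ both equal $n_H-1$, so by Schur's lemma
\begin{equation} \label{scalars}
z|_{\hh}=N/n \quad \text{and} \quad z'|_{\hh^*}=N/n.
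\end{equation}

Put
$$k=n/N=2/g \quad \text{and} \quad c=k+2=2(g+1)/g.$$
Let $D(\hh^\circ)$ be the ring of algebraic differential operators on $\hh^\circ$. For $y \in \hh$ we define Dunkl operators in $D(\hh^\circ) \rtimes W$ by
$$T_y=\partial_y-c \sum_{H \in \A} \frac{\alpha_H(y)}{\alpha_H} a_H \quad \text{and} \quad T'_y=\partial_y-k \sum_{H \in \A} \frac{\alpha_H(y)}{\alpha_H} a'_H.$$
The rational Cherednik algebra $\HH$ is the subalgebra generated by $\CC[\hh]$, $W$ and the $T_y$. Using the $T'_y$ instead gives a second one, $\HH'$. We quote two facts: the $T_y$ commute with one another (\cite{DuOp}, Theorem 2.12), and multiplication is an isomorphism of vector spaces
\begin{equation} \label{PBW}
\CC[\hh] \otimes \CC W \otimes \CC[\hh^*] \longrightarrow \HH,
\end{equation}
where $\CC[\hh^*]$ is mapped to $\HH$ by $y \mapsto T_y$ (\cite{EtGi}; see also \cite{BeCh}, 3.1).

We have $w T_y w^{-1}=T_{wy}$ for $w \in W$. Also $[T_y,x] \in \CC W$ for $x \in \hh^*$, because $w(x)-x \in \CC \alpha_H$ when $w \in W_H$. Consequently, if $U$ is a $W$-stable space of functions killed by all the $T_y$, then $\CC[\hh] U$ is stable by $\HH$. The same holds for the $T'_y$ and $\HH'$. Taking $U=\CC$ shows that both algebras act on $\CC[\hh]$.

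\subsection{The Euler element}
Let $x_1,\dots,x_n$ and $y_1,\dots,y_n$ be dual bases of $\hh^*$ and $\hh$, and put $\eu=\sum_i x_i \partial_{y_i}$. Since $\sum_i \alpha_H(y_i) x_i=\alpha_H$, we have
\begin{equation} \label{euler}
\sum_{i} x_i T_{y_i}=\eu-cz \quad \text{and} \quad \sum_{i} T_{y_i} x_i=\eu+n-c \sum_{H \in \A} \alpha_H^{-1} a_H \alpha_H.
\end{equation}
In particular $\eu \in \HH$. Conjugation by $\alpha_H$ restricts to an automorphism of $\CC W_H$. So $\alpha_H^{-1} a_H \alpha_H$ lies in $\CC W_H$, and its eigenvalues on any module belong to $\{0,1,\dots,n_H-1\}$.

\subsection{Integrality}
The following lemma is the only arithmetic we need.

\begin{lemma} \label{integrality}
The element $2z$ acts by an integer on each irreducible $\CC W$-module. In particular $g \in \ZZ$.
\end{lemma}

\begin{proof}
The coefficient of $w \in W_H$ in $a_H$ is $n_H^{-1} \sum_{j=0}^{n_H-1} j \det(w)^j$. This is $(n_H-1)/2$ if $w=1$, and $1/(\det(w)-1)$ otherwise. So on the irreducible module with character $\chi$, the element $2z$ acts by
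$$N+\sum_{\zeta \neq 1} \frac{2 \omega_\zeta}{\zeta-1}, \qquad \text{where} \quad \omega_\zeta=\sum_{\det(r)=\zeta} \frac{\chi(r)}{\chi(1)}.$$
Here $\zeta$ runs over roots of unity and $r$ over reflections. Each $\omega_\zeta$ is an algebraic integer, being the scalar by which a central element of $\ZZ W$ acts.

Fix $d \geq 2$ and let $\zeta$ have order $d$. Reflections of determinant $\zeta$ have order $d$, so $\omega_\zeta \in \QQ(\zeta)$, and therefore $\omega_\zeta \in \ZZ[\zeta]$. Write $\omega_\zeta=b+(\zeta-1)q(\zeta)$ with $b \in \ZZ$ and $q \in \ZZ[X]$. For $i$ prime to $d$, the automorphism $\zeta \mapsto \zeta^i$ sends $\chi(r)$ to $\chi(r^i)$, and hence sends $\omega_\zeta$ to $\omega_{\zeta^i}$. So the same $b$ and $q$ serve for all $\zeta$ of order $d$. Since $(\zeta-1)^{-1}+(\zeta^{-1}-1)^{-1}=-1$, these $\zeta$ together contribute the integer
$$-b \, [\QQ(\zeta):\QQ]+2 \, \mathrm{Tr}_{\QQ(\zeta)/\QQ}\, q(\zeta).$$
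This proves the first assertion. The second is the case of $\hh$, by \eqref{scalars}.
\end{proof}

\subsection{The Hilbert series of a finite-dimensional module}
We call an $\HH$-module $M$ \emph{positively graded} if $M=\bigoplus_{m \in \ZZ_{\geq 0}} M_m$, where $M_m$ is finite-dimensional and $\eu$ acts on it by $m$. Then $W$ preserves degrees, $\hh^*$ raises them by one, and the $T_y$ lower them by one. The module $\CC[\hh]$ is positively graded, and the property passes to submodules and quotients. We write $h_M(t)=\sum_m \dim(M_m) t^m$.

\begin{theorem} \label{series}
If $M$ is a finite-dimensional positively graded $\HH$-module, then
$$h_M(t)=\dim(M_0) \, (1+t+\cdots+t^g)^n.$$
\end{theorem}

\begin{proof}
We first show that $(1-t)^n h_M(t)$ is a power series in $t^{g+1}$ for every positively graded $M$, finite-dimensional or not. Fix $d$ not divisible by $g+1$. We prove that the coefficient of $t^d$ is zero by downward induction on the lowest degree $m$ of $M$. There is nothing to prove if $M=0$ or $m>d$.

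The $T_y$ kill $E=M_m$, so $cz$ acts on $E$ by $m$, by \eqref{euler}. That is, $2z$ acts by $gm/(g+1)$, and Lemma \ref{integrality} shows that $g+1$ divides $m$. By \eqref{PBW} the induced module $\Delta=\HH \otimes_{\CC[\hh^*] \rtimes W} E$ is $\CC[\hh] \otimes E$ as a vector space. It is positively graded, with $(1-t)^n h_\Delta(t)=\dim(E) t^m$. The natural map $\Delta \to M$ is bijective in degrees at most $m$, so the inductive hypothesis applies to its kernel $K$ and its cokernel $C$. As $h_M=h_\Delta-h_K+h_C$, the induction is complete.

Now let $M \neq 0$ be finite-dimensional, and let $m$ be its highest degree. The $x_i$ kill $M_m$, so taking the trace of the second identity of \eqref{euler} on $M_m$ gives
$$m+n \leq c \sum_{H \in \A} (n_H-1)=cN=n(g+1).$$
Therefore $(1-t)^n h_M(t)=P(t^{g+1})$ for a polynomial $P$ of degree at most $n$. The left side vanishes to order $n$ at $t=1$, so $P$ does too. Hence $P(u)=P(0)(1-u)^n$, and $P(0)=\dim(M_0)$.
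\end{proof}

\section{Proof of Theorem \ref{main}: test functions and interpolation}

\subsection{Outline}
We will take $L=\HH \delta/\HH A_+ \delta$, and the point is to show that $\delta$ survives in this quotient. We first check that $\HH'$ preserves the ideal of polynomials vanishing at $0$. We then transfer this information to $\delta^{-1} \HH \delta$, by comparing the actions of the two algebras on a common supply of test functions.

\subsection{The one-dimensional representation} \label{one dim}
For $x \in \hh^*$, computing as in \eqref{euler} and using \eqref{scalars} gives
$$\sum_i x_i T'_{y_i}(x)=x-kz'(x)=0.$$
The $T'_{y_i}(x)$ are constants, so they are all zero. By \ref{algebras}, the ideal $\CC[\hh] \hh^*$ is stable by $\HH'$. Hence every element of $\HH'$ that commutes with $W$ preserves $A_+$.

\subsection{Test functions}
The algebra $D(\hh^\circ) \rtimes W$ acts on smooth complex-valued functions on $\hh^\circ$, with $\partial_y$ acting as the holomorphic (Wirtinger) derivative. For an orbit $S \subseteq \A$ and $0 \leq j \leq n_S-1$ put
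$$\phi_{S,j}=|\pi_S|^{2(k+1)j}.$$
This function is $W$-invariant, has no zeros on $\hh^\circ$, and satisfies
\begin{equation} \label{log derivative}
\frac{\partial_y \phi_{S,j}}{\phi_{S,j}}=(k+1)j \, \frac{\partial_y \pi_S}{\pi_S}=(k+1)j \sum_{H \in S} \frac{\alpha_H(y)}{\alpha_H}.
\end{equation}
We consider the algebra
$$B=\{ D \in D(\hh^\circ)^W \ | \ D(A \phi_{S,j}) \subseteq A \phi_{S,j} \ \text{for all $S$ and $j$} \},$$
which contains $A$.

For $u=\sum_w D_w w \in D(\hh^\circ) \rtimes W$ put $\Res(u)=\sum_w D_w$. The operators $u$ and $\Res(u)$ agree on $W$-invariant functions, and $\Res$ commutes with conjugation by $W$.

\begin{lemma} \label{membership}
If $u$ commutes with $W$ and belongs either to $\HH'$ or to $\delta^{-1} \HH \delta$, then $\Res(u) \in B$.
\end{lemma}

\begin{proof}
Write $\pi=\pi_S$ and $\phi=\phi_{S,j}$, and put $v=\pi^j \phi$ and $v'=\pi^{-j} \phi$. Each spans a $W$-stable line. By \ref{groups} we have $a_H v=jv$ and $a'_H v'=jv'$ for $H \in S$, while $a_H v=a_H' v'=0$ for $H \notin S$. By \eqref{log derivative},
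$$\frac{\partial_y v}{v}=(k+2)j \sum_{H \in S} \frac{\alpha_H(y)}{\alpha_H} \quad \text{and} \quad \frac{\partial_y v'}{v'}=kj \sum_{H \in S} \frac{\alpha_H(y)}{\alpha_H}.$$
Thus $T_y v=0$ and $T'_y v'=0$. By \ref{algebras}, the algebra $\delta^{-1} \HH \delta$ preserves $\delta^{-1} \pi^j \CC[\hh] \phi$, and $\HH'$ preserves $\pi^{-j} \CC[\hh] \phi$. Since $\pi^j$ divides $\delta$, both spaces lie between $A \phi$ and $\delta^{-1} \CC[\hh] \phi$. By \eqref{no poles}, the invariants of either space are exactly $A \phi$, so $u$ and $\Res(u)$ preserve $A \phi$.
\end{proof}

\subsection{Interpolation}
Let $D=\sum_{|\mu| \leq m} p_\mu \partial^\mu$ be an element of $D(\hh^\circ)$ of order at most $m$, written in the coordinates $x_1,\dots,x_n$. Its symbol is the symmetric $\CC[\hh^\circ]$-multilinear function of $m$ one-forms given by
$$\sigma_D(df_1,\dots,df_m)=[\cdots[[D,f_1],f_2],\dots,f_m].$$
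Up to non-zero constants, the \emph{top coefficients} $p_\mu$ with $|\mu|=m$ are the values of $\sigma_D$ on the forms $dx_i$.

\begin{lemma} \label{symbol}
Suppose $n \geq 2$. The top coefficients of any $D \in B$ are polynomials.
\end{lemma}

\begin{proof}
Fix an orbit $S$ and write $\pi=\pi_S$ and $\ell=n_S$. The forms $\alpha_H$ with $H \in S$ span $\hh^*$, so $N \geq n(\ell-1)$. If equality held, the $\alpha_H$ with $H \in \A$ would be a basis of $\hh^*$. A reflection in $W_H$ permutes the lines spanned by these forms and changes each form by a multiple of $\alpha_H$, so it would preserve each line. This contradicts irreducibility. Hence $k(\ell-1)<1$.

For an integer $r \geq 0$ write $r=i \ell+j$ with $0 \leq j \leq \ell-1$, and put
$$\psi_r=\pi^{i \ell} \phi_{S,j} \in A \phi_{S,j} \quad \text{and} \quad b_r=r+kj.$$
Each difference $b_{r+1}-b_r$ is $1+k$ or $1-k(\ell-1)$, so the $b_r$ are strictly increasing. By \eqref{log derivative} we have $\partial_y \psi_r=b_r (\partial_y \pi/\pi) \psi_r$. If $D$ has order at most $m$, it follows that
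$$D \psi_r=Q(b_r) \psi_r \quad \text{for all $r$,}$$
where $Q(b) \in \CC[\hh^\circ][b]$ has degree at most $m$ in $b$, and the coefficient of $b^m$ is $\pi^{-m} \sigma_D(d\pi,\dots,d\pi)/m!$. Since $D \in B$ we have $\pi^{i \ell} Q(b_r) \in A$. So $\pi^m Q$ takes values in $\CC[\hh]$ at the $m+1$ distinct numbers $b_0,\dots,b_m$. By Lagrange interpolation all its coefficients lie in $\CC[\hh]$, and in particular
$$\sigma_D(d\pi,\dots,d\pi) \in \CC[\hh].$$
This conclusion applies also to the iterated commutators of $D$ with elements of $A$, since they belong to $B$. We obtain
\begin{equation} \label{mixed}
\sigma_D(df_1,\dots,df_m) \in \CC[\hh] \quad \text{for all $f_1,\dots,f_m \in A \cup \{\pi\}$.}
\end{equation}

Let $H \in S$. The ring $\CC[H]$ is integral over the image of $A$, so there are $q_1,\dots,q_{n-1} \in A$ whose restrictions to $H$ are algebraically independent. As $\pi$ vanishes to order exactly one along $H$, the Jacobian determinant $J$ of $q_1,\dots,q_{n-1},\pi$ is not divisible by $\alpha_H$. By Cramer's rule each $J \, dx_i$ is a $\CC[\hh]$-linear combination of $dq_1,\dots,dq_{n-1},d\pi$. So \eqref{mixed} gives $J^m p_\mu \in \CC[\hh]$ for $|\mu|=m$, and $p_\mu$ has no pole along $H$. Since $S$ and $H$ were arbitrary, $p_\mu$ is a polynomial.
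\end{proof}

\subsection{Shifting by $\delta$}
We can now transfer the conclusion of \ref{one dim} to $\HH$.

\begin{theorem} \label{stable}
Every element of $\HH$ that commutes with $W$ preserves $A_+ \delta$.
\end{theorem}

\begin{proof}
Suppose first that $n=1$, so that $\CC[\hh]=\CC[x]$ and $W$ is cyclic, of order $\ell$ say. Then $c(\ell-1)=2\ell-1$, so $T_y$ kills $x^{2\ell-1}$. Hence $x^{2\ell-1} \CC[x]$ is an $\HH$-submodule, and its $\det$-isotypic component is $A_+ \delta$.

Now let $n \geq 2$. By Lemma \ref{membership} it is enough to show that every $D \in B$ preserves $A_+$. We use induction on the order $m$ of $D$, starting from $D=0$. By Lemma \ref{symbol} the top coefficients $p_\mu$ of $D$ are polynomials, so
$$u_0=\sum_{|\mu|=m} p_\mu \, (T'_{y_1})^{\mu_1} \cdots (T'_{y_n})^{\mu_n}$$
belongs to $\HH'$, and $D-\Res(u_0)$ has order less than $m$. Let $u \in \HH'$ be the average of the $W$-conjugates of $u_0$. Since $D$ is invariant, $D-\Res(u)$ also has order less than $m$. It lies in $B$ by Lemma \ref{membership}, so it preserves $A_+$ by induction. By \ref{one dim}, so does $\Res(u)$.
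\end{proof}

\subsection{Proof of Theorem \ref{main}}
We saw in Lemma \ref{integrality} that $g$ is an integer. Consider the subquotient
$$L=\HH \delta / \HH A_+ \delta$$
of the $\HH$-module $\CC[\hh]$. For $u \in \HH$ and $f \in A \delta$, the projection of $u(f)$ to the $\det$-isotypic component is $\overline{u}(f)$, where $\overline{u}$ is the average of the $W$-conjugates of $u$. By Theorem \ref{stable}, the $\det$-isotypic component of $\HH A_+ \delta$ is therefore $A_+ \delta$. That of $\HH \delta$ is $A \delta$, by \eqref{no poles}. So the determinant occurs exactly once in $L$, on the line spanned by the image $\overline{\delta}$ of $\delta$.

Following Gordon, let $L^{\leq d}$ be the span of the vectors obtained by applying at most $d$ of the operators $x \in \hh^*$ and $T_y$ to $\overline{\delta}$. These subspaces are stable by $W$ and $\eu$, and their union is $L$. Because $[T_y,x] \in \CC W$, the operators $x$ and $T_y$ induce commuting operators on $\gr(L)$. Acting on $\overline{\delta}$ gives a $W$-equivariant surjection
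$$\CC[\hh^* \oplus \hh] \otimes \det \longrightarrow \gr(L).$$
Its kernel is a $W$-stable ideal. It is homogeneous both for the total degree and for the degree in the $x$'s minus the degree in the $y$'s, so it is bihomogeneous. A homogeneous invariant of degree $d>0$ is sent to the $\det$-isotypic component of $L^{\leq d}/L^{\leq d-1}$. This component is zero, because the only copy of the determinant in $L$ is $L^{\leq 0}$. Thus $\gr(L)$ is a quotient of $R_W \otimes \det$, and in particular $L$ is finite-dimensional.

As a subquotient of $\CC[\hh]$, the module $L$ is positively graded with $\dim(L_0) \leq 1$. Since $L \neq 0$, Theorem \ref{series} gives $\dim(L_0)=1$ and
$$\dim(\gr(L))=\dim(L)=(g+1)^n.$$
By the same theorem, every submodule of $L$ has dimension divisible by $(g+1)^n$, so $L$ is irreducible. \qed

\end{document}
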